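\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\title{Dispersion and synchronization of action potentials\\ in nerve bundles with random radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

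\begin{abstract}
We study the long-time behavior of volleys of action potentials in the three-dimensional multidomain model of a nerve bundle with random axon radii, FitzHugh--Nagumo kinetics, and Ohmic conductivities. The axons interact through the extracellular potential with a strength $\kappa\in(0,1)$. For every $\kappa$ and every smooth distribution of radii, we prove that a sufficiently spread out volley decouples: each axon converges to a pulse with its own free velocity. The extracellular potential decays like $1/t$, with a profile given explicitly by the density of the radii. For small $\kappa$, this also holds when all axons fire at once. For $\kappa$ close to $1$ and an arbitrary distribution of radii, we construct an exponentially stable pulse that travels in all axons with one velocity. Thus the model has a transition from dispersion to synchronization, and the two regimes coexist at strong coupling. The proofs combine a vector field method of the type used for Landau damping with a singular perturbation analysis of the resolvent.
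\end{abstract}

\noindent\textbf{Key words.} Multidomain model, ephaptic coupling, compound action potential, traveling pulses, Landau damping, synchronization.

\smallskip
\noindent\textbf{MSC codes.} Primary: 35B40, 35C07, 35K57; Secondary: 35B27, 35B35, 92C20.

\section{Introduction}

A stimulus applied to a nerve starts action potentials in many axons of unequal size. In an isolated unmyelinated axon, the conduction velocity is proportional to the square root of the radius \cite{Hodgkin}, so such a volley tends to spread out as it travels. Gasser and Erlanger \cite{GE} explained the signal recorded from a nerve, the compound action potential, by adding up the contributions of fibers that conduct independently of each other.

The fibers are not independent, however. They share the extracellular space, and Katz and Schmitt \cite{KS} observed that this ephaptic interaction can lock the impulses in two adjacent fibers together. Pairs of fibers were analyzed by formal and numerical methods in \cite{ELS,BES}. In \cite{BJ}, the stability of the in-phase pulse was proved for two identical fibers with a local coupling. For large bundles with distributed diameters, the simulations of Schmidt and Kn\"osche \cite{SK} indicate that heterogeneity disperses a volley, while strong enough coupling synchronizes it.

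Macroscopic equations for large bundles are obtained by homogenization. Identical axons lead to a bidomain model \cite{JMPR}. Waves in bidomain models have been studied in \cite{MM,MMNS}. There is only one membrane potential in that setting, so a planar pulse is a rescaled pulse of the cable equation and no competition between velocities arises. For axons with random radii, Pettersson, Rybalko, and Rybalko \cite{PRR} derived a multidomain model, which has one membrane potential for each radius. They proposed it as a tool for finding out how the distribution of the radii affects the propagation of signals. Their theorem concerns a bounded time interval and does not describe the propagation itself. To our knowledge, neither dispersion nor synchronization has been proved for a bundle with a continuum of radii.

In this paper we prove both for the multidomain model with Ohmic conductivities. The interaction is measured by the share $\kappa\in(0,1)$ of the axons in the longitudinal conductance of the bundle. Theorem \ref{th:disp} shows that a dispersing volley is nonlinearly stable for \emph{every} $\kappa$, and that its axons decouple as $t\to\infty$. It also computes the compound action potential, which justifies the superposition of Gasser and Erlanger in the presence of ephaptic interactions. Theorem \ref{th:weak} treats weak coupling, with arbitrary initial positions of the pulses and with rough or discrete distributions of radii. Theorem \ref{th:lock} shows that strong coupling locks axons of arbitrarily different radii into one stable pulse, and gives its velocity.

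The decay of the extracellular field resembles Landau damping in plasmas \cite{FR} and in the Kuramoto model \cite{Dietert,FGG}, with dissipative pulses in the role of particles. The main difficulty is that the interaction is not small and the density of pulses decays only like $1/t$. We overcome it by commuting the equations many times with a Galilean vector field. Such fields were used for kinetic equations in \cite{Smulevici}, and the idea of letting the highest norm grow in time appears in \cite{FR}. The position of each pulse is tracked by a relaxation equation, as in \cite{KrSt,EGK}. Synchronization is obtained as a limit of large diffusion, in the spirit of \cite{CHS}. This limit is singular at long wavelengths, and we control it by using the localization of the pulse.

Section \ref{sec:geom} describes the bundle, and Section \ref{sec:single} collects the known facts about a single axon. The problem is formulated in Section \ref{sec:setup}. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The appendix verifies a spectral hypothesis used for strong coupling.

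\section{Geometry of the fascicle and distribution of radii}\label{sec:geom}

The fascicle is the infinite cylinder $\R\times S$ with points $(x_1,x')$. As in \cite{PRR}, the cross sections of the axons form a stationary ergodic family of uniformly separated discs. We denote by $\Lambda\in(0,1)$ their volume fraction, by $\mu$ the Palm measure of the membranes, and by $r(\omega)$ the radius of the disc through the origin. We label the axons by $s=\sqrt r$ and assume the following.

\begin{itemize}
\item[(H1)] The set $S\subset\R^2$ is a smooth bounded connected domain, and $s$ takes its values in an interval $I=[s_-,s_+]$, $0<s_-<s_+$.
\end{itemize}

Since $\int r\,d\mu=2\Lambda$ (see \cite[Section 5]{PRR}), the formula
\[
\av{\varphi}=\int_I\varphi\,d\nu=\frac1{2\Lambda}\int\varphi\big(\sqrt{r(\omega)}\big)\,r(\omega)\,d\mu(\omega)
\]
defines a probability measure $\nu$ on $I$. It is the distribution of $s$ when the axons are weighted by their area. Below, $\nu$ may be any Borel probability measure on $I$. We also set
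\begin{equation}\label{rstar}
r_*=\av{s^{-2}}^{-1}.
\end{equation}
This is the mean square radius of an axon divided by the mean radius.

\section{Action potential in a single axon}\label{sec:single}

Let $0<a<1/2$ and $\delta,\gamma>0$, and put
\[
f(v)=v(1-v)(v-a)=-av+g(v),\qquad g(v)=(1+a)v^2-v^3 .
\]
An isolated axon with label $s$ is described by the FitzHugh--Nagumo cable equation
\begin{equation}\label{cable}
\partial_tv=s^2\partial_x^2v+f(v)-w,\qquad \partial_tw=\delta(v-\gamma w).
\end{equation}
We assume that it conducts a stable action potential.

\begin{itemize}
\item[(H2)] For $s=1$, system \eqref{cable} has a nonzero solution $\Phi(x-c_0t)$, where $\Phi=(V,W)$, $c_0>0$, and $\Phi(\pm\infty)=0$. In the space $BUC(\R)^2$ of bounded uniformly continuous functions, the spectrum of
\[
L\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}p''+c_0p'+f'(V)p-q\\ c_0q'+\delta(p-\gamma q)\end{pmatrix}
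\]
consists of the algebraically simple eigenvalue $0$ and a subset of a half-plane $\Re\lambda\le-\beta_0<0$.
\end{itemize}

\begin{theorem}[Known results]\label{th:known}
\textup{(i) \cite{Jones,Yanagida,CRS}} For small $\gamma$ and all sufficiently small $\delta$, hypothesis \textup{(H2)} holds for the fast pulse. As $\delta\to0$, its speed tends to $c_*=\sqrt2(1/2-a)$. Its orbit tends to the union of two monotone Nagumo fronts of speed $c_*$ and two arcs of the curve $W=f(V)$ on which $f'(V)<0$.

\textup{(ii) \cite{Evans,GLS}} Under \textup{(H2)}, the spectral projection of $L$ at $0$ is $\Pi P=(\Psi,P)\Phi'$, where $(\Psi,P)=\int_\R\Psi\cdot P\,dx$ and $(\Psi,\Phi')=1$. The functions $\Phi$, $\Psi$ and all their derivatives decay exponentially. For some $\beta>0$,
\begin{equation}\label{semigroup}
\|e^{tL}(1-\Pi)P\|_\infty\le Ce^{-2\beta t}\|P\|_\infty,\qquad t\ge0 .
\end{equation}
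\end{theorem}

We decrease $\beta$ so that $2\beta\le\min(1,a,\delta\gamma)$, and write
\[
\Phi_s(\xi)=(V_s,W_s)(\xi)=\Phi(\xi/s),\qquad \Psi_s(\xi)=\Psi(\xi/s).
\]
Then $\Phi_s(x-c_0st)$ solves \eqref{cable}. We call $c_0s$ the \emph{free velocity} of the axon. We fix $\alpha>0$ such that $\Phi_s$, $\Psi_s$ and all their derivatives in $(s,\xi)$ are $O(e^{-\alpha|\xi|})$, uniformly in $s\in I$.

\section{Problem setup}\label{sec:setup}

Consider the effective problem of \cite[Section 5]{PRR} with constant conductivities $\sigma^i,\sigma^e$, unit membrane capacity, and an insulated lateral boundary. The effective extracellular conductivity is then $\operatorname{diag}((1-\Lambda)\sigma^e,\sigma_\perp)$, with a symmetric positive definite $2\times2$ matrix $\sigma_\perp$. We consider solutions that depend on $\omega$ through the radius. The membrane potential $v$, the recovery variable $w$, and the extracellular potential $u$ satisfy
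\begin{gather*}
\partial_tv=\tfrac12s^2\sigma^i\partial_{x_1}^2(v+u)+f(v)-w,\qquad \partial_tw=\delta(v-\gamma w),\\
\Lambda\sigma^i\partial_{x_1}^2(\av v+u)+(1-\Lambda)\sigma^e\partial_{x_1}^2u+\operatorname{div}_{x'}(\sigma_\perp\nabla_{x'}u)=0 .
\end{gather*}
We have written the kinetics in the standard form, in which the recovery variable is inhibitory. It is printed with the opposite sign in \cite{PRR}, but the derivation there does not depend on this sign.

Set
\[
x=\sqrt{\frac2{\sigma^i}}\,x_1,\qquad
\kappa=\frac{\Lambda\sigma^i}{\Lambda\sigma^i+(1-\Lambda)\sigma^e},\qquad
\cN=-\frac1{2\Lambda}\operatorname{div}_{x'}(\sigma_\perp\nabla_{x'}\,\cdot\,),
\]
where $\cN$ carries the no-flux condition on $\partial S$. For $U=(v,w)(t,x,x',s)$ and $u(t,x,x')$ we obtain
\begin{equation}\label{model}
\begin{aligned}
\partial_tv&=s^2\partial_x^2(v+u)+f(v)-w,\\
\partial_tw&=\delta(v-\gamma w),\\
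-\partial_x^2u+\kappa\cN u&=\kappa\,\partial_x^2\av v .
\end{aligned}
\end{equation}
When $\sigma^i$ runs through $(0,\infty)$, the coupling $\kappa$ runs through $(0,1)$, while $\nu$ and $\cN$ stay fixed. We solve the last equation by a Fourier multiplier in $x$, which also fixes the additive constant in $u$:
\begin{equation}\label{defR}
u=-\kappa R\av v,\qquad R(k)=k^2(k^2+\kappa\cN)^{-1}.
\end{equation}

Let $E=C(\overline S\times I)$. The symbol $\|\cdot\|_\infty$ denotes the supremum over all variables except $t$. We call a function of $(x,x',s)$ \emph{smooth} if all its derivatives in $(x,s)$ are bounded continuous maps from $\R$ to $E$. No derivatives in $x'$ are required.

For strong coupling we use the Hilbert spaces
\[
\cH=H^1(I;D(\cN)),\qquad \HH=H^1(\R;\cH),
\]
where $D(\cN)\subset H^2(S)$ is the domain of $\cN$ in $L^2(S)$. The space $H^2(S)$ is an algebra and products preserve the no-flux condition, so $\cH$ and $\HH$ are Banach algebras. In this regime we need one more hypothesis.

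\begin{itemize}
\item[(H3)] For each nonzero eigenvalue $\ell$ of $r_*\cN$, the operator $L_\ell=L-\operatorname{diag}(\ell,0)$ in $L^2(\R)^2$ has no eigenvalue with $\Re\lambda\ge0$.
\end{itemize}

This expresses the transverse stability of the planar pulse in the usual FitzHugh--Nagumo system (cf.\ \cite{TNMKI}). By Lemma \ref{lm:transverse}, it holds for any given $\cN$ and $\nu$ if $\delta$ is small, and for any $\delta$ if the fascicle is thin.

\section{Main results}\label{sec:results}

Hypotheses (H1) and (H2) are assumed throughout. All constants may depend on $I$ and on the data of Section \ref{sec:single}.

\begin{theorem}[Dispersion]\label{th:disp}
Let $d\nu=\rho(s)\,ds$, where $\rho\in C^\infty(\R)$ is supported in $I$, and let $\bar\kappa<1$. There exist an integer $m$ and constants $T,C$, depending on $\rho$ and $\bar\kappa$ but not on $S$ or $\cN$, with the following property. Suppose that $0<\kappa\le\bar\kappa$, $t_0\ge0$, and
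\begin{equation}\label{spread}
T\sqrt\kappa\le1+t_0 .
\end{equation}
Let $U(t_0)$ be smooth, and let $U(t_0)-\Phi_s(x-c_0st_0)$ and its derivatives in $(x,s)$ up to order $m+3$ be bounded by $(t_0+T)^{-m-2}$. Then the solution of \eqref{model} exists for all $t\ge t_0$, and there is $z_\infty\in E$ such that
\begin{equation}\label{scatter}
\big\|U(t)-\Phi_s\big(x-c_0st-z_\infty(x',s)\big)\big\|_\infty\le C(t+T)^{-1/2}.
\end{equation}
Moreover, as $t\to\infty$, uniformly in $(x,x')$,
\begin{equation}\label{cap}
u(t,x,x')=-\frac{\kappa}{c_0t}\Big(\int_\R V\,d\xi\Big)\,\bar s\,\rho(\bar s)+O(t^{-3/2}),\qquad \bar s=\frac{x}{c_0t}.
\end{equation}
\end{theorem}

Condition \eqref{spread} covers two situations. If $\kappa\le T^{-2}$, one can take $t_0=0$, so that all pulses start at the same place. If $t_0\ge T$, no smallness of $\kappa$ is needed. When $\int V\ne0$, formula \eqref{cap} shows that the density of the radii can be read off, asymptotically, from one distant electrode on the surface of the fascicle.

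For weak coupling, neither the regularity of $\nu$ nor the initial positions of the pulses matter.

\begin{theorem}[Weak coupling]\label{th:weak}
For every $\theta\in(0,1)$ there exist $\eta,C>0$, independent of $\nu$, $S$, and $\cN$, with the following property. Suppose that, for some $M\ge1$ and $M_0\ge0$,
\begin{equation}\label{conc}
\nu(J)\le M|J|+M_0\ \text{ for all intervals }J,\qquad \kappa M\le\eta .
\end{equation}
Let $y_0(x',s)$ and $U(0)$ be smooth, and let $U(0)-\Phi_s(x-y_0)$ and its first three derivatives in $x$ be bounded by $\eta$. Put $D=1+\|y_0\|_\infty$. Then the solution is global, and there is a function $y(t,x',s)$ such that, for all $t\ge0$,
\begin{align*}
\|U(t)-\Phi_s(x-y(t))\|_\infty&\le C\big(D(1+t)^{\theta-1}+\kappa M_0\big),\\
\|y(t)-c_0st\|_\infty&\le C\big(D(1+t)^\theta+\kappa M_0t\big).
\end{align*}
The same $\eta$ and $C$ serve for all subintervals of $I$.
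\end{theorem}

If $\nu$ has a bounded density, then $M_0=0$, and the asymptotic velocity of each axon is exactly $c_0s$. In particular, no volley of this kind can synchronize unless $\kappa$ exceeds $\eta/M$. For a bundle of $N$ axons whose radii are sampled independently from a bounded density, Chernoff's inequality gives the first condition in \eqref{conc} with $M_0=O(\log N/N)$, with probability tending to one. The mean velocities then differ from the free ones by $O(\kappa\log N/N)$.

At strong coupling a different state appears.

\begin{theorem}[Synchronization]\label{th:lock}
Fix $\cN$ and any probability measure $\nu$ on $I$, and assume \textup{(H3)}. Put
\[
\ep=\frac{1-\kappa}\kappa,\qquad \tilde x=\frac x{\sqrt{\ep r_*}},
\]
and take the norm of $\HH$ in the variable $\tilde x$. There exist $\kappa_+<1$ and $\eta,\beta_1,C>0$ such that, for $\kappa_+<\kappa<1$, the following holds.
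\begin{itemize}
\item[(i)] Problem \eqref{model} has a solution $U=\Phi^\ep(\tilde x-c_\ep t,s)$, with $c_\ep$ independent of $s$. As $\kappa\to1$, we have $\Phi^\ep\to\Phi$ in $\HH^2$ and $c_\ep\to c_0$. In the variable $x$, all axons therefore conduct with the velocity
\[
c_0\sqrt{(1-\kappa)r_*}\,(1+o(1)).
\]
\item[(ii)] If $\|U(0)-\Phi\|_{\HH^2}\le\eta$, then the mild solution is global and, for some $\xi_\infty\in\R$,
\[
\|U(t)-\Phi^\ep(\,\cdot-c_\ep t-\xi_\infty)\|_{\HH^2}\le Ce^{-\beta_1t}.
\]
\end{itemize}
\end{theorem}

In this state $u=-\kappa\av v$ is a traveling wave and does not decay. Combining the theorems gives the transition.

\begin{corollary}\label{cor}
Assume \textup{(H3)}.
\begin{itemize}
\item[(i)] If $\nu$ has a density as in Theorem \ref{th:disp} and $\kappa>\kappa_+$, then the same bundle carries both stable dispersing volleys and a stable synchronized pulse.
\item[(ii)] Let $\nu$ have a bounded density supported in a sufficiently short interval $I'\subset I$. For all $s\in I'$, take the initial state $U(0)=\Phi\big(x/\sqrt{(1-\kappa)r_*}\big)$, which is the exact pulse of a bundle of identical axons of radius $r_*$. If $\kappa$ is small, the axon $s$ has the asymptotic velocity $c_0s$. If $\kappa$ is close to $1$, the solution converges to a translate of the synchronized pulse.
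\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{th:disp} with $\bar\kappa=\kappa$ and $t_0\ge T$, and from Theorem \ref{th:lock}. In (ii) we have $\sqrt{r_*}\in I'$. Hence Theorem \ref{th:weak} applies on $I'$, with $y_0=0$ and $M_0=0$, when $|I'|$ and $\kappa$ are small. On the other hand, $U(0)=\Phi(\tilde x/\sqrt\kappa)\to\Phi$ in $\HH^2$ as $\kappa\to1$.
\end{proof}

\begin{remark}
Here is an informal explanation of Theorem \ref{th:disp}. At time $t$ the pulses have density $O(1/t)$. If they are displaced by $z(t,x',s)$ from their free positions, they produce a field $\partial_x^2u$ of size $\|z\|_\infty/t$. This suggests $\|\partial_tz\|_\infty\le K\|z\|_\infty/t$, which allows growth like $t^K$, and $K$ is not small. However, the leading term in the inequality for $\partial_s^mz$ has the \emph{same} constant $K$ for every $m$. At lower orders one can trade an $x$-derivative of the field for an $s$-derivative and gain a factor $1/t$. When $m$ is much larger than $K$, the growth per $s$-derivative is smaller than this gain, and the field becomes integrable in time.
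\end{remark}

\begin{remark}
The results concern the effective model with Ohmic conductivities. We do not treat field-dependent conductivities or the microscopic problem on an infinite time interval. We also do not claim that the transition in Corollary \ref{cor}(ii) occurs at a single value of $\kappa$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

We first estimate the linearization at the rest state (Section \ref{sec:rest}) and then the linearization at a volley of low density (Section \ref{sec:volley}). Theorems \ref{th:disp} and \ref{th:weak} are deduced in Sections \ref{sec:disp} and \ref{sec:weak}. In these four subsections $\kappa\le\bar\kappa<1$, and the constants may depend on $\bar\kappa$. The proof of Theorem \ref{th:lock}, in Section \ref{sec:lock}, is independent of them.

\subsection{Linearization at the rest state}\label{sec:rest}

For noninteger $\sigma>0$, let $C^\sigma$ be the H\"older space of bounded functions $\R\to E$. If $\Delta_l$, $l\ge0$, are the Littlewood--Paley projections in $x$, its norm is equivalent to $\sup_l2^{l\sigma}\|\Delta_l\varphi\|_\infty$ (see \cite{Amann} for the vector-valued setting). For integers $n\ge0$, put
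\[
X_n=C^{n+5/2}\times C^{n+1/2},\qquad Y_n=C^{n+1/2}\times C^{n+1/2}.
\]
With $e_1=(1,0)$, problem \eqref{model} reads $\partial_tU=\cA U+g(v)e_1$, where
\[
\cA(p,q)=\big(-Ap-ap-q,\ \delta(p-\gamma q)\big),\qquad Ap=-s^2\partial_x^2\big(p-\kappa R\av p\big).
\]
We write $\cA^0$ for the operator $\cA$ with $\kappa=0$.

\begin{lemma}\label{lm:mult}
The operator $R$ is bounded in $C^\sigma$. There is $d>0$ such that
\begin{align}
\|\partial_xR\varphi\|_{C^\sigma}&\le C_\sigma\|\varphi\|_{C^{\sigma+1}},\label{dR}\\
\|\Delta_le^{-tA}\varphi\|_\infty&\le C(1+t)e^{-d(4^l-1)t}\|\Delta_l\varphi\|_\infty .\label{heat}
\end{align}
The constants in \eqref{dR} and \eqref{heat} do not depend on $\kappa\le\bar\kappa$, $\nu$, $S$, or $\cN$.
\end{lemma}

\begin{proof}
Suppose that an operator-valued symbol is supported in $|k|\le C2^l$, $l\in\mathbb Z$, and that its derivatives of order $j\le2$ are bounded by $N2^{-jl}$. Two integrations by parts bound its kernel by $CN2^l(1+2^l|x|)^{-2}$. Thus the multiplier has norm at most $CN$ in the supremum norm.

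By the maximum principle, $\|R(k)\|\le1$ in $C(\overline S)$. Since $kR'=2R(1-R)$, we get $\|R^{(j)}(k)\|\le C|k|^{-j}$. The part of $\partial_xR$ with $|k|\sim2^l$ therefore has norm at most $C2^l$. These bounds are summable over $l\le0$, and \eqref{dR} follows. The resolvent of $\cN$ has a simple pole at zero, so $R(k)$ is smooth at $k=0$. Hence $R$ itself is bounded in $C^\sigma$.

The symbol of $A$ is $A(k)=k^2s^2(1-\kappa R(k)\av{\cdot})$. If $0\le tk^2s_+^2\le1$, then pointwise
\[
|(1-tA(k))\varphi|\le(1-tk^2s^2+\kappa tk^2s^2)\|\varphi\|_E .
\]
The product formula for the exponential gives $\|e^{-tA(k)}\|\le e^{-d_0k^2t}$ for all $t\ge0$, where $d_0=(1-\bar\kappa)s_-^2$. We also have $\|A'(k)\|\le C|k|$ and $\|A''(k)\|\le C$. By Duhamel's formula, the first two $k$-derivatives of $e^{-tA(k)}$ are bounded by $Ct|k|e^{-d_0k^2t}$ and $C(t+t^2k^2)e^{-d_0k^2t}$. The kernel bound now yields \eqref{heat}.
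\end{proof}

A positive continuous function $\chi$ on $[t_0,t_1]$ will be called a \emph{weight} if $\chi(t')\le e^{\beta(t-t')}\chi(t)$ for $t'\le t$. Given a weight, we write
\[
\tn{P}_X=\sup_{t_0\le t\le t_1}\frac{\|P(t)\|_X}{\chi(t)} .
\]
The constants in the next two lemmas do not depend on $\chi$, $t_0$, $t_1$, $\nu$, $S$, or $\cN$.

\begin{lemma}\label{lm:rest}
Let $P=(p,q)$ be a smooth solution of $\partial_tP=\cA P+G$ on $[t_0,t_1]$. Then
\begin{equation}\label{linest}
\tn P_{X_n}\le C_n\Big(\frac{\|P(t_0)\|_{X_n}}{\chi(t_0)}+\tn G_{Y_n}\Big).
\end{equation}
If $\kappa=0$ and $P(t_0)=0$, then also $\tn{\av p}_\infty\le C\tn{\av{|G|}}_\infty$.
\end{lemma}

\begin{proof}
The second equation gives
\[
q=q^\flat+\delta\int_{t_0}^te^{-\delta\gamma(t-t')}p(t')\,dt',\qquad
q^\flat=e^{-\delta\gamma(t-t_0)}q(t_0)+\int_{t_0}^te^{-\delta\gamma(t-t')}G_2(t')\,dt' .
\]
The norm $\tn{q^\flat}_{C^{n+1/2}}$ is bounded by the right-hand side of \eqref{linest}. We insert $q$ into the first equation and sum the Neumann series in $\delta$. This gives
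\[
p(t)=\Gamma(t-t_0)p(t_0)+\int_{t_0}^t\Gamma(t-t')(G_1-q^\flat)(t')\,dt',
\]
where, as for a single cable \cite{DR},
\begin{gather*}
\Gamma(t)=e^{-t(A+a)}-\delta\int_0^tt'\,\mathsf j\big(\delta t'(t-t')\big)\,e^{-\delta\gamma(t-t')}e^{-t'(A+a)}\,dt',\\
\mathsf j(z)=\sum_{i\ge0}\frac{(-z)^i}{i!\,(i+1)!}=\frac{J_1(2\sqrt z)}{\sqrt z}.
\end{gather*}
The Bessel function satisfies $|J_1(z)|\le z/2$ for $z\ge0$, so $|\mathsf j|\le1$ there. By \eqref{heat} and the choice of $\beta$, we have $\|\Delta_l\Gamma(t)\varphi\|_\infty\le\gamma_l(t)\|\Delta_l\varphi\|_\infty$ with
\[
\sup_{t\ge0}e^{\beta t}\gamma_l(t)\le C,\qquad \int_0^\infty e^{\beta t}\gamma_l(t)\,dt\le C4^{-l}.
\]
This proves \eqref{linest} for $p$, and then for $q$.

If $\kappa=0$, the kernel of $e^{-tA}$ is bounded by $s_+/s_-$ times the heat kernel with diffusivity $s_+^2$. Hence the kernel of $\Gamma(t)$ is bounded by a function $\Gamma_*(t,x)$ that is independent of $s$ and satisfies $\iint e^{\beta t}\Gamma_*\,dx\,dt<\infty$. Averaging the formula for $p$ over $s$ proves the last assertion.
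\end{proof}

By Lemma \ref{lm:rest} and the contraction principle, \eqref{model} has a unique local solution for smooth data. Since $\|g(v)\|_{C^\sigma}\le C(\|v\|_\infty)\|v\|_{C^\sigma}$, it stays in all the spaces $X_n$, and can be continued, as long as it is bounded. It is also smooth in $s$. Indeed, once $u$ is known, the first two equations of \eqref{model} form a semilinear system that depends smoothly on the parameter $s$. All norms used below are thus finite and continuous in time.

\subsection{Linearization at a volley}\label{sec:volley}

Given a solution $U$ and an initial value of $y$, we define the positions $y(t,x',s)$ of the pulses and the remainder $P=(p,q)$ by
\begin{equation}\label{phase}
U=\Phi_s(x-y)+P,\qquad y=c_0st+z,\qquad \partial_tz=-\big(\Psi_s(\cdot-y),P\big).
\end{equation}
For each $(x',s)$ this is an ordinary differential equation for $y$ with a globally Lipschitz right-hand side. Its solution exists as long as $U$ does and is smooth. Since $-c_0s\Phi_s'=\cA^0\Phi_s+g(V_s)e_1$, we find
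\begin{equation}\label{Peq}
\partial_tP=\cA P+\cB P+(F+Q)e_1,
\end{equation}
where
\begin{gather*}
\cB P=g'\big(V_s(x-y)\big)\,p\,e_1-\big(\Psi_s(\cdot-y),P\big)\,\Phi_s'(x-y),\\
F=-\kappa s^2\partial_x^2R\av{V_s(x-y)},\qquad Q=\big(1+a-3V_s(x-y)\big)p^2-p^3 .
\end{gather*}
The largest local density of pulses is measured by
\[
\mathfrak d(t)=\sup_{x,x'}\av{e^{-\alpha|x-y(t,x',\cdot)|}}\le1 .
\]
The next lemma requires only the product $\kappa\mathfrak d$ to be small. The interaction with the resting part of the bundle, which is not small, is contained in $\cA$.

\begin{lemma}\label{lm:volley}
There is $\eta_0>0$ with the following property. If $\|\partial_tz\|_\infty\le\eta_0$ and $\kappa\mathfrak d\le\eta_0$ on $[t_0,t_1]$, then every smooth solution of $\partial_tP=\cA P+\cB P+G$ satisfies \eqref{linest}, with new constants $C_n$, for all $n$ and all weights.
\end{lemma}

\begin{proof}
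Let $N_n$ be the expression in parentheses in \eqref{linest}, and put $\mathcal E=-\kappa\partial_x^2R\av p$.

\emph{Step 1: one axon.} For fixed $(x',s)$, we have
\[
\partial_tP=(\cA^0+\cB)P+G+s^2\mathcal Ee_1 .
\]
If $z$ is constant in time, the substitution $\xi=(x-y)/s$ turns the homogeneous equation into $\partial_tP=(L-\Pi)P$. By \eqref{semigroup}, the operator $e^{t(L-\Pi)}=e^{tL}(1-\Pi)+e^{-t}\Pi$ has norm at most $Ce^{-2\beta t}$ in $BUC(\R)^2$. Choose $T_1$ such that $Ce^{-2\beta T_1}\le\frac12e^{-3\beta T_1/2}$. Freezing $z$ on a time interval of length $T_1$ changes $\cB$ by $O(\eta_0T_1)$ in the operator norm. For small $\eta_0$, the true evolution over this interval therefore has norm at most $e^{-3\beta T_1/2}$. Iteration and Duhamel's formula give
\begin{equation}\label{s1}
\tn P_\infty\le C(N_0+\tn{\mathcal E}_\infty).
\end{equation}

\emph{Step 2: regularity.} We have
\begin{equation}\label{Bbound}
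\|\cB P\|_{Y_n}\le C_n(\|p\|_{C^{n+1/2}}+\|P\|_\infty).
\end{equation}
Apply Lemma \ref{lm:rest} with the source $G+\cB P$, and interpolate $C^{n+1/2}$ between $C^{n+5/2}$ and the supremum norm. This yields
\begin{equation}\label{s2}
\tn P_{X_n}\le C_n(N_n+\tn P_\infty).
\end{equation}

\emph{Step 3: the field.} Let $P^\sharp=(p^\sharp,q^\sharp)$ solve $\partial_tP^\sharp=\cA^0P^\sharp+\cB P$ with $P^\sharp(t_0)=0$. Then
\[
\partial_t(P-P^\sharp)=\cA(P-P^\sharp)+G-\kappa s^2\partial_x^2R\langle p^\sharp\rangle e_1 .
\]
Lemma \ref{lm:rest} and \eqref{dR} give
\[
\tn{\mathcal E}_\infty\le C\big(N_0+\kappa\tn{\langle p^\sharp\rangle}_{C^{5/2}}\big).
\]
Since $|\cB P|\le Ce^{-\alpha|x-y|}\|P\|_\infty$, the last assertion of Lemma \ref{lm:rest} shows that $\tn{\langle p^\sharp\rangle}_\infty\le C(\sup\mathfrak d)\tn P_\infty$. By \eqref{linest} and \eqref{Bbound} with $n=1$, we also have $\tn{p^\sharp}_{C^{7/2}}\le C\tn P_{X_0}$. Interpolating between these two bounds, we obtain
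\[
\tn{\mathcal E}_\infty\le CN_0+C\kappa(\sup\mathfrak d)^{2/7}\tn P_{X_0}\le CN_0+C\eta_0^{2/7}\tn P_{X_0}.
\]
For small $\eta_0$, this estimate, \eqref{s1}, and \eqref{s2} with $n=0$ give $\tn P_{X_0}\le CN_0$. Then \eqref{s2} gives the result for all $n$, with the same $\eta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:disp}}\label{sec:disp}

We use \eqref{phase} with $z(t_0)=0$ and put $\tau=t+T$. The integer $m\ge2$ is chosen first, and $T$ is then taken large. Constants denoted by $K$ or $K_i$ are independent of both $m$ and $T$. Constants denoted by $C$ may depend on $m$, but not on $T$. By \eqref{spread}, we have $\sqrt\kappa\,\tau\le2(1+t)$ for $t\ge t_0$. Hence
\begin{equation}\label{kappat}
\frac\kappa{1+t}\le\frac2\tau,\qquad \frac\kappa{(1+t)^2}\le\frac4{\tau^2}.
\end{equation}

\emph{Step 1: the vector field.} Let
\[
Z=\partial_s+c_0t\,\partial_x .
\]
Then $Z(x-y)=-\partial_sz$ and $\partial_tZ^j=Z^j\partial_t+jc_0\partial_xZ^{j-1}$. For $\varphi\in C^\infty(\R)$ supported in $I$ and smooth $\psi$, integration by parts in $s$ gives
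\begin{equation}\label{ibp}
Z\int_I\varphi\psi\,ds=c_0t\,\partial_x\int_I\varphi\psi\,ds=\int_I(\varphi\,Z\psi+\varphi'\psi)\,ds .
\end{equation}
If $\psi$ decays exponentially in $x$ together with its derivatives, then $\partial_s\int_\R\psi\,dx=\int_\R Z\psi\,dx$.

\emph{Step 2: the bootstrap assumptions.} Put
\[
\Theta_0=1,\qquad \Theta_j=\tau^{j/2-1/4}\quad(0<j<m),\qquad \Theta_m=\tau^{m/2}.
\]
Note that $\Theta_i\Theta_j\le\Theta_{i+j}$. Assume that, on $[t_0,t_1]$,
\begin{equation}\label{boot}
\begin{gathered}
\|\partial_s^jz\|_\infty\le\Theta_j\quad(0\le j\le m),\\
\|Z^jP\|_{X_{m-j}}\le\tau^{j/2-5/4}\quad(0\le j<m),\qquad \|Z^mP\|_{X_0}\le\tau^{m/2-3/4}.
\end{gathered}
\end{equation}
For large $T$, the hypothesis on the data gives
\begin{equation}\label{data}
\|Z^jP(t_0)\|_{X_{m-j}}\le C(t_0+T)^{-2}\le(t_0+T)^{-3/2},\qquad 0\le j\le m,
\end{equation}
so \eqref{boot} holds strictly at $t_0$. We shall improve each of these bounds by the factor $1/2$.

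Call $\phi(s,\xi)$ a \emph{profile} if it is $O(e^{-\alpha|\xi|})$ together with all its derivatives. Examples are $\Phi_s$, $\Psi_s$, and $g'(V_s)$. The function $Z^j[\phi(s,x-y)]$ is a finite sum of profiles, evaluated at $(s,x-y)$, times products $\prod_l\partial_s^{i_l}z$ with $i_l\ge1$ and $\sum i_l\le j$. Therefore
\begin{align}
\big|Z^j[\phi(s,x-y)]\big|&\le C\Theta_j\,e^{-\alpha|x-c_0st|},\qquad j\le m,\label{prof}\\
\big|Z^m[\phi(s,x-y)]+\partial_\xi\phi(s,x-y)\,\partial_s^mz\big|&\le C\tau^{m/2-1/2}e^{-\alpha|x-c_0st|}.\label{proftop}
\end{align}
The same bounds hold for the $x$-derivatives. We also have
\begin{equation}\label{dilute}
\int_Ie^{-\alpha|x-c_0st|}\,ds\le\frac{K_0}{1+t}.
\end{equation}
It follows that $\kappa\mathfrak d\le C/T$, and \eqref{phase} gives $\|\partial_tz\|_\infty\le CT^{-5/4}$. So Lemma \ref{lm:volley} applies for large $T$.

\emph{Step 3: the source.} By \eqref{ibp}, $Z^jF$ is a linear combination, with bounded coefficients depending on $s$, of the terms
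\[
\kappa\,\partial_x^2R\,\mathcal I_{il},\qquad \mathcal I_{il}=\int_I\rho^{(l)}(s)\,Z^i[V_s(x-y)]\,ds,\qquad i+l\le j .
\]
Let $j<m$. For $t\ge1$ we apply \eqref{ibp} once more to $\partial_x\mathcal I_{il}$, and for $t\le1$ we estimate it directly. By \eqref{prof} and \eqref{dilute}, in both cases
\[
\|\partial_x\mathcal I_{il}\|_{C^{m+3/2}}\le C\Theta_{j+1}(1+t)^{-2}.
\]
Using \eqref{dR}, \eqref{kappat}, and $\Theta_{j+1}\le\tau^{(j+1)/2}$, we get
\begin{equation}\label{Flow}
\|Z^jF\|_{C^{m-j+1/2}}\le C\tau^{j/2-3/2},\qquad j<m .
\end{equation}
For $j=m$, the only term that contains $\partial_s^mz$ is
\[
\kappa s^2\partial_x^2R\int_I\rho(s)\,V_s'(x-y)\,\partial_s^mz\,ds .
\]
Its coefficient does not depend on $m$. We estimate it by \eqref{dR}, \eqref{dilute}, and \eqref{kappat}, and use \eqref{prof} and \eqref{proftop} in addition for the other terms. This gives
\begin{equation}\label{Ftop}
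\|Z^mF\|_{C^{1/2}}\le K_1\tau^{m/2-1}+C\tau^{m/2-3/2}.
\end{equation}

\emph{Step 4: commutators and nonlinear terms.} Applying $Z^j$ to \eqref{Peq} and $\partial_s^j$ to \eqref{phase}, we obtain
\begin{equation}\label{Zeq}
\begin{aligned}
\partial_tZ^jP&=(\cA+\cB)Z^jP+Z^j(F+Q)e_1+\mathcal C_j,\\
\partial_t\partial_s^jz&=-\big(\Psi_s(\cdot-y),Z^jP\big)+\mathcal C_j'.
\end{aligned}
\end{equation}
The commutator $\mathcal C_j$ has three kinds of terms. The time derivative contributes $jc_0\partial_xZ^{j-1}P$. By \eqref{ibp}, the operator $\cA$ contributes bounded multiples of $\partial_x^2Z^ip$ and $\partial_x^2R\int\rho^{(l)}Z^ip\,ds$ with $i<j$. Finally, $\cB$ contributes terms that are linear in $Z^iP$, $i<j$, with $j-i$ copies of $Z$ acting on profiles. The terms of $\mathcal C_j'$ are of this last kind. The space $X_{m-i}$ has at least one more derivative than $X_{m-j}$, which accounts for the derivative $\partial_x$ in the first term. Hence
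\[
\|\mathcal C_j\|_{Y_{m-j}}+\|\mathcal C_j'\|_\infty\le C\sum_{i<j}\Theta_{j-i}\|Z^iP\|_{X_{m-i}}\le
\begin{cases}C\tau^{j/2-3/2},&j<m,\\ C\tau^{m/2-5/4},&j=m.\end{cases}
\]
Each term of $Z^jQ$ has at least two factors $Z^ip$, and at most one of them has $i=m$. The H\"older spaces are algebras, so \eqref{boot} and \eqref{prof} give
\[
\|Z^jQ\|_{C^{m-j+1/2}}\le C\tau^{j/2-2},\qquad j\le m .
\]

\emph{Step 5: closing the estimates.} Let $j<m$. The function $\chi=\tau^{j/2-3/2}$ is a weight if $T\ge3/(2\beta)$. We apply Lemma \ref{lm:volley} with $n=m-j$ to \eqref{Zeq}. By \eqref{data}, \eqref{Flow}, and Step 4,
\begin{equation}\label{low}
\|Z^jP\|_{X_{m-j}}+\|\partial_t\partial_s^jz\|_\infty\le C\tau^{j/2-3/2}\le CT^{-1/4}\tau^{j/2-5/4}.
\end{equation}
Integration in time gives $\|\partial_s^jz\|_\infty\le CT^{-1/4}\Theta_j$.

For $j=m$ and large $T$, the total source in the first equation of \eqref{Zeq} is bounded in $Y_0$ by $(K_1+1)\tau^{m/2-1}$, and $\|\mathcal C_m'\|_\infty\le\tau^{m/2-1}$. We apply Lemma \ref{lm:volley} with $n=0$ and $\chi=\tau^{m/2-1}$. Its constant does not depend on the weight, so
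\[
\|Z^mP\|_{X_0}+\|\partial_t\partial_s^mz\|_\infty\le K\tau^{m/2-1}
\]
with $K$ independent of $m$. Integration now gives
\[
\|\partial_s^mz\|_\infty\le\frac{2K}m\,\tau^{m/2}.
\]
Choose $m\ge\max(2,4K)$, and then $T$ large. All the bounds in \eqref{boot} are improved by the factor $1/2$. By continuity, the solution is global and \eqref{boot}, \eqref{low} hold for all $t\ge t_0$.

In particular, $\|P\|_{X_0}+\|\partial_tz\|_\infty\le C\tau^{-3/2}$. So $z(t)$ converges in $E$ to a limit $z_\infty$ at the rate $\tau^{-1/2}$, and \eqref{scatter} follows.

\emph{Step 6: the extracellular potential.} Extend $z$ continuously to $s\in\R$ so that it is constant in $s$ on each side of $I$, and extend $\rho(s)V_s(\xi)$ by zero. Since $|\partial_sz|\le\tau^{1/4}$, for large $t$ the map $s\mapsto\xi=x-c_0st-z$ is a bijection of $\R$ with derivative $-c_0t+O(t^{1/4})$. Moreover, $|s-\bar s|\le(1+|\xi|)/(c_0t)$. Changing variables, we obtain for $i=0,1$
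\[
\partial_x^i\av{V_s(x-y)}=\frac1{c_0t}\int_\R\rho(\bar s)\,\partial_\xi^iV_{\bar s}(\xi)\,d\xi+O(t^{-7/4}).
\]
The integral equals $\bar s\rho(\bar s)\int V$ for $i=0$ and vanishes for $i=1$. Also, $\partial_x[\bar s\rho(\bar s)]=O(1/t)$. Together with the bound for $p$, this shows that
\[
\av v-\frac{\bar s\rho(\bar s)}{c_0t}\int_\R V\,d\xi=O(t^{-3/2})\quad\text{in }C^{1/2}.
\]
The operator $R$ is bounded in $C^{1/2}$ and is the identity on functions independent of $x'$. Thus \eqref{defR} gives \eqref{cap}. \qed

\subsection{Proof of Theorem \ref{th:weak}}\label{sec:weak}

Take $\bar\kappa=1/2$ and $\eta\le1/2$, and use \eqref{phase} with $z(0)=y_0$. By \eqref{dR}, we have $\|F\|_{C^{1/2}}\le C\kappa\mathfrak d$. Also $\kappa\mathfrak d\le\kappa\le\eta$. If $\eta$ is small, then as long as $\|P\|_{X_0}\le\sqrt\eta$, Lemma \ref{lm:volley} applies to \eqref{Peq} and the quadratic term $Q$ can be absorbed. So there is a constant $K\ge1$ such that, for every weight,
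\begin{equation}\label{weakest}
\tn P_{X_0}+\tn{\partial_tz}_\infty\le K\Big(\frac\eta{\chi(0)}+\sup_{[0,t_1]}\frac{\kappa\mathfrak d}\chi\Big).
\end{equation}
With $\chi=1$ we get $\|P\|_{X_0}\le2K\eta<\sqrt\eta$. Hence the solution is global, and \eqref{weakest} holds for all $t_1$.

Put $\tau=t+1/\beta$. For all $x$ and $x'$,
\[
\av{e^{-\alpha|x-y|}}\le\int_0^\infty\alpha e^{-\alpha\xi}\,\nu\big\{s:|x-c_0st|\le\xi+\|z\|_\infty\big\}\,d\xi .
\]
We use \eqref{conc} for $t\ge1$ and $\mathfrak d\le1$ for $t\le1$. After increasing $K$, this gives
\[
\mathfrak d\le K\Big(M\,\frac{1+\|z\|_\infty}\tau+M_0\Big).
\]
Let $K'=K+1/\beta$, and require $4KK'\eta\le\theta$. Suppose that
\begin{equation}\label{boot2}
1+\|z\|_\infty\le2D\tau^\theta+2KK'\kappa M_0t\quad\text{on }[0,t_1].
\end{equation}
Then $\kappa\mathfrak d\le\chi$, where $\chi=2K\eta D\tau^{\theta-1}+2K\kappa M_0$. This function is a weight, and $K\eta/\chi(0)\le1/\beta$. So \eqref{weakest} gives $\|P\|_{X_0}+\|\partial_tz\|_\infty\le K'\chi$. Integrating, we recover \eqref{boot2} with $3D/2$ in place of $2D$. By continuity, \eqref{boot2} holds for all $t$, and both estimates of the theorem follow. Only the bounds $s_-\le s\le s_+$ entered the constants, so they serve for all subintervals of $I$. \qed

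\subsection{Proof of Theorem \ref{th:lock}}\label{sec:lock}

We write $x$ for $\tilde x$ and put $b=s^2/r_*$. By \eqref{rstar}, $\av{1/b}=1$. Problem \eqref{model} becomes $\partial_tv=-A_\ep v+f(v)-w$, $\partial_tw=\delta(v-\gamma w)$, where
\[
A_\ep v=-\frac b\ep\,\partial_x^2(v+u),\qquad \frac1\ep\,\partial_x^2(\av v+u)+\partial_x^2u-r_*\cN u=0 .
\]

\emph{Step 1: the resolvent of $A_\ep$.} We take the Fourier transform in $x$ and expand in eigenfunctions of $r_*\cN$. Both decompositions are orthogonal in $\HH$. Fix $k\ne0$, an eigenvalue $\ell\ge0$, and $\zeta$ with $\Re\zeta>0$, and put $h=\ep/k^2$. The equation $(\zeta+A_\ep)p=\varphi$ is equivalent to
\[
p+u=\frac{h(\varphi+\zeta u)}{b+h\zeta},\qquad \av{p+u}=-h(k^2+\ell)u .
\]
Solving for $u$, we find $p=\cG_\ep\varphi$, where
\begin{equation}\label{symbol}
\cG_\ep\varphi=\frac{h\varphi}{b+h\zeta}+\frac b{b+h\zeta}\cdot\frac{\av{\varphi/(b+h\zeta)}}{\av{\zeta/(b+h\zeta)}+k^2+\ell}.
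\end{equation}
This formula also makes sense for $\ep=0$, where it becomes
\[
\cG_0=\frac{\mathbf M}{\zeta+k^2+\ell},\qquad \mathbf M\varphi=\av{\varphi/b}.
\]
Here $\mathbf M$ is a projection onto the functions independent of $s$.

The modulus $|b+h\zeta|$ is comparable to $1+h|\zeta|$, and multiplication by $(b+h\zeta)^{-1}$ has norm at most $C(1+h|\zeta|)^{-1}$ in $H^1(I)$. All the numbers
\[
\frac\zeta{b+h\zeta}=\frac{b\zeta+h|\zeta|^2}{|b+h\zeta|^2}
\]
lie in the closed quadrant that contains $\zeta$ and $1$. So the last denominator in \eqref{symbol} has modulus at least $C^{-1}\big(|\zeta|(1+h|\zeta|)^{-1}+k^2+\ell\big)$. It follows that
\begin{equation}\label{Gbound}
\|\cG_\ep\|_{H^1(I)\to H^1(I)}\le\frac C{|\zeta|+k^2},\qquad 0\le\ep\le1,\quad \ell\ge0 .
\end{equation}
In particular, $-A_\ep$ generates an analytic semigroup on $\HH$ that is bounded uniformly in $\ep\in(0,1]$. For fixed $k\ne0$, the symbol \eqref{symbol} is continuous in $(\ep,\zeta)$, uniformly in $\ell$.

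In a frame moving with speed $c$, and with spectral parameter $\lambda$, elimination of the recovery variable leads to
\[
\zeta=\lambda-ick+a+\frac\delta{\lambda+\delta\gamma-ick}.
\]
Let $\cG_\ep(\lambda,c)$ be the multiplier \eqref{symbol} with this $\zeta$, for $\Re\lambda\ge-\beta$ and $c_0/2\le c\le2c_0$. In this range $\Re\zeta\ge a/2$ and $|\lambda|\le|\zeta|+C(1+|k|)$. By \eqref{Gbound}, the symbol is $O\big((1+|\lambda|+k^2)^{-1}\big)$. Its derivative in $c$ equals $-(\partial_c\zeta)\cG_\ep^2$ and is $O\big((1+k^2)^{-1}\big)$.

A multiplier whose symbol is bounded by $N(k)$ has norm at most $C\|(1+|k|)N\|_{L^2}$ as a map
\begin{equation}\label{maps}
L^1(\R;\cH)\to\HH\qquad\text{and}\qquad \HH\to W^{1,\infty}(\R;\cH).
\end{equation}
By dominated convergence, $\cG_\ep(\lambda,c)$ and $\partial_c\cG_\ep(\lambda,c)$ are continuous in $(\ep,\lambda,c)$ in both operator norms \eqref{maps}, up to and including $\ep=0$.

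\emph{Step 2: existence.} Let $\HH_0\subset\HH$ consist of the real functions independent of $x'$. A function $v\in\HH_0$ is the first component of a wave with speed $c$ exactly when $v=\cG_\ep(0,c)g(v)$. The second component is then $\delta(\delta\gamma-c\partial_x)^{-1}v$. Consider the map
\[
\mathcal F_\ep(v,c)=\Big(v-\cG_\ep(0,c)g(v),\ \int_\R(\mathbf Mv-V)V'\,dx\Big)\in\HH_0\times\R .
\]
Since $g$ has only quadratic and cubic terms, it is a smooth map from $\HH$ to $L^1(\R;\cH)$. By Step 1, $\mathcal F_\ep$ and its derivative in $(v,c)$ are jointly continuous up to $\ep=0$. Moreover, $\mathcal F_0(V,c_0)=0$.

Put $B=g'(V)$. The operator $\cG_0(\lambda,c_0)B$ is compact in $\HH$. Indeed, $\mathbf M$ has rank one in $s$, the function $B$ decays at infinity, and the symbol tends to zero as $k^2+\ell\to\infty$. Hence $D\mathcal F_0(V,c_0)$ is a compact perturbation of the identity. If $(p,c')$ lies in its kernel, then $p$ is independent of $s$. It is the first component of a solution of the linearized wave equation $LP=-c'\Phi'$. By (H2), $c'=0$ and $p$ is a multiple of $V'$, and the integral condition gives $p=0$. So the derivative is invertible.

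The implicit function theorem provides zeros $(V^\ep,c_\ep)\to(V,c_0)$ of $\mathcal F_\ep$. The corresponding waves $\Phi^\ep$ converge to $\Phi$ in $\HH^2$, which proves (i). Since $\cG_\ep$ gains two derivatives uniformly in $\ep$, they are bounded in $H^3(\R;\cH)^2$.

\emph{Step 3: the spectrum.} Let $\cL_\ep$ be the linearization at $\Phi^\ep$ in the moving frame, acting in $\HH^2$. Translations commute with $A_\ep$, and the remaining terms are bounded. So $\cL_\ep$ generates a strongly continuous semigroup with $\|e^{t\cL_\ep}\|\le Ce^{Ct}$, uniformly in $\ep$. Put
\[
B_\ep=g'(V^\ep),\qquad \cG_\ep=\cG_\ep(\lambda,c_\ep),\qquad \cJ_\ep=(\lambda+\delta\gamma-c_\ep\partial_x)^{-1}.
\]
The equation $(\lambda-\cL_\ep)P=G$ is equivalent to
\begin{equation}\label{res}
(1-\cG_\ep B_\ep)p=\cG_\ep(G_1-\cJ_\ep G_2),\qquad q=\cJ_\ep(\delta p+G_2).
\end{equation}
We have $B_\ep\to B$ in $\HH$. Multiplication by an element of $\HH$ maps $\HH$ to $L^1(\R;\cH)$, and $W^{1,\infty}(\R;\cH)$ to $\HH$. By Step 1, and by the resolvent identity for $\cJ_\ep$,
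\begin{equation}\label{normconv}
\cG_\ep B_\ep\to\cG_0B,\qquad B\cG_\ep\to B\cG_0,\qquad \cJ_\ep\to\cJ_0
\end{equation}
in the operator norm of $\HH$, locally uniformly in $\lambda$.

For $\Re\lambda\ge-\beta$ and large $|\lambda|$, we have $\|\cG_\ep B_\ep\|\le1/2$ uniformly in $\ep$. The operator $1-\cG_0B$ fails to be invertible only if $\lambda$ is an eigenvalue of $L_\ell$ for some eigenvalue $\ell\ge0$ of $r_*\cN$. By (H2) and (H3), the only such $\lambda$ with $\Re\lambda\ge0$ is zero. By the analytic Fredholm theorem, the same is true in a half-plane $\Re\lambda\ge-2\beta_2$, with $0<2\beta_2<\beta$. Now \eqref{res} and \eqref{normconv} show that, for small $\ep$, the resolvent of $\cL_\ep$ is uniformly bounded on the set
\[
\{\lambda:\ \Re\lambda\ge-2\beta_2,\ |\lambda|\ge\beta_2\}.
\]

For $\ep\ge0$, let $\Pi_\ep$ be $(2\pi i)^{-1}$ times the integral of the solution operator of \eqref{res} over $|\lambda|=\beta_2$. For $\ep>0$ this is the Riesz projection of $\cL_\ep$. Write
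\[
(1-\cG_\ep B_\ep)^{-1}\cG_\ep=\cG_\ep+(1-\cG_\ep B_\ep)^{-1}\cG_\ep B_\ep\cG_\ep .
\]
Both $\cG_\ep$ and $\cJ_\ep$ are analytic in the disc, so the first term does not contribute to $\Pi_\ep$. The second converges in norm by \eqref{normconv}. Hence $\Pi_\ep\to\Pi_0$ in norm. For $\ep=0$, the solution of \eqref{res} is
\[
\bigoplus_\ell(\lambda-L_\ell)^{-1}\mathbf MG+\big(0,\ \cJ_0(1-\mathbf M)G_2\big).
\]
The eigenvalue $\ell=0$ is simple because $S$ is connected, so $\Pi_0$ has rank one. A projection at distance less than one from $\Pi_0$ has rank at most one. Since $\cL_\ep\partial_x\Phi^\ep=0$, the range of $\Pi_\ep$ is spanned by $\partial_x\Phi^\ep$.

On $\ker\Pi_\ep$ the resolvent is analytic in the disc. By the maximum principle, it is bounded there, and so on the whole half-plane $\Re\lambda\ge-2\beta_2$, uniformly in $\ep$. The Gearhart--Pr\"uss theorem \cite{Pruss} states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on $\Re\lambda\ge0$. We apply it to the orthogonal sum, over all small $\ep$, of the operators $(\cL_\ep+\beta_2)|_{\ker\Pi_\ep}$. This gives, with $C$ independent of $\ep$,
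\[
\|e^{t\cL_\ep}(1-\Pi_\ep)\|\le Ce^{-\beta_2t}.
\]

\emph{Step 4: nonlinear stability.} Choose $T_1$ such that the last norm is at most $1/4$ at $t=T_1$. Let $\mathcal S$ be the time-$T_1$ map of the nonlinear problem in the moving frame. Since $\HH$ is an algebra, $\mathcal S$ is defined in a ball around $\Phi^\ep$ whose radius does not depend on $\ep$, and
\[
\mathcal S(\Phi^\ep+P)=\Phi^\ep+\Pi_\ep P+e^{T_1\cL_\ep}(1-\Pi_\ep)P+O(\|P\|^2)
\]
uniformly in $\ep$. Here $\Pi_\ep P=\xi_1\partial_x\Phi^\ep$ with $|\xi_1|\le C\|P\|$. By the $H^3$ bound of Step 2, for $\|P\|\le2\eta$ with $\eta$ small,
\[
\mathcal S(\Phi^\ep+P)=\Phi^\ep(\cdot+\xi_1)+P_1,\qquad \|P_1\|\le\tfrac12\|P\| .
\]
The map $\mathcal S$ commutes with translations, so this step can be iterated. The remainders and the successive shifts decrease geometrically. Finally, we choose $\kappa_+$ so that $\|\Phi^\ep-\Phi\|_{\HH^2}\le\eta$. Then every $U(0)$ as in (ii) lies within $2\eta$ of $\Phi^\ep$, and (ii) follows. \qed

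\appendix
\section{Verification of hypothesis (H3)}

\begin{lemma}\label{lm:transverse}
Let $\lambda_*$ be the top of the spectrum of $\partial_\xi^2+f'(V)-c_0^2/4$ in $L^2(\R)$. If $\ell>\max(\lambda_*,0)$, then $L_\ell$ has no eigenvalue with $\Re\lambda\ge0$. One always has $\lambda_*<\max f'$. For the pulses of Theorem \ref{th:known}\textup{(i)}, $\limsup_{\delta\to0}\lambda_*\le0$.
\end{lemma}

\begin{proof}
Let $L_\ell P=\lambda P$ with $\Re\lambda\ge0$ and $P\in L^2(\R)^2$. The coefficients of this ordinary differential equation converge exponentially at infinity. The characteristic exponents $\varkappa$ of the limit equation satisfy
\[
\varkappa^2+c_0\varkappa-a-\ell-\lambda=\frac\delta{\lambda+\delta\gamma-c_0\varkappa}.
\]
For $-c_0\le\Re\varkappa\le0$, the left-hand side has negative real part and the right-hand side has positive real part. So this strip contains no exponent, and $P$ and its derivatives are $O(e^{-c_0\xi})$ as $\xi\to+\infty$. Thus $(p,q)=e^{c_0\xi/2}P$ belongs to $H^2(\R)^2$ and solves
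\[
p''+\big(f'(V)-c_0^2/4-\ell\big)p-q=\lambda p,\qquad c_0q'-(c_0^2/2+\delta\gamma)q+\delta p=\lambda q .
\]
Multiply these equations by $\bar p$ and $\bar q/\delta$, integrate, and add the real parts. The coupling terms cancel, and
\[
0\le\Re\lambda\,\big(\|p\|_{L^2}^2+\delta^{-1}\|q\|_{L^2}^2\big)\le(\lambda_*-\ell)\|p\|_{L^2}^2-\gamma\|q\|_{L^2}^2 .
\]
Hence $P=0$. The bound $\lambda_*\le\max f'-c_0^2/4$ is immediate.

Suppose that $\lambda_*\ge2\eta>0$ along a sequence $\delta\to0$. A quadratic partition of unity with small gradients gives $L^2$-normalized functions, supported in intervals of a fixed length, on which the quadratic form is at least $\eta$. Translate these intervals to the origin. By Theorem \ref{th:known}(i), a subsequence of the translates of $V$ converges locally uniformly to a function $V_*$. This function is either a constant with $f'(V_*)<0$ or a strictly monotone Nagumo front of speed $c_*$. In the first case, the operator $\partial_\xi^2+f'(V_*)-c_*^2/4$ is negative. In the second, it annihilates the positive function $e^{c_*\xi/2}|V_*'|$, and is therefore nonpositive. Both cases contradict the lower bound $\eta$.
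\end{proof}

\end{document}
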